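\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\Cat}{\mathcal C}
\newcommand*{\Gr}{\mathcal G}
\newcommand*{\X}{\mathcal X}
\newcommand*{\M}{\mathcal M}
\newcommand*{\Toep}{\mathcal T}
\newcommand*{\Diag}{\mathcal D}
\newcommand*{\Rel}{\mathcal N}
\newcommand*{\CP}{\mathcal O}
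\newcommand*{\Sec}{\mathfrak S}
\newcommand*{\Qu}{\mathsf p}
\newcommand*{\bU}{\mathbf U}
\newcommand*{\bK}{\mathbf K}
\newcommand*{\Cc}{\mathrm{C_c}}
\newcommand*{\Co}{\mathrm C_0}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\move}{\rightsquigarrow}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\braket}[2]{\langle #1\,|\,#2\rangle}

\begin{document}
\title[Groupoid models for non-proper diagrams]{Groupoid models for
  non-proper diagrams of groupoid correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{étale groupoid; groupoid correspondence; universal action;
  relative Cuntz--Pimsner algebra; Ore condition}
\subjclass[2020]{22A22; 46L55; 18B40}

\begin{abstract}
  We attach a locally compact étale groupoid to any locally compact
  diagram of groupoid correspondences, of any shape, relative to any
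  family of open sets on which it is proper.  For proper diagrams,
  this includes the groupoid model of Ko and Meyer.  The construction
  is explicit and preserves second countability and ampleness.  The
  groupoid \(\Cst\)-algebra is the relative Cuntz--Pimsner algebra of
  the diagram modulo the commutators in its diagonal.  We determine
  the shapes for which these commutators always vanish, and the shapes
  for which the original groupoid model is always locally compact.
\end{abstract}
\maketitle

\section{Introduction}

Higher-rank graphs, topological graphs and self-similar groups are all
examples of diagrams of étale groupoid correspondences~\cite{AKM}.
Meyer~\cite{M1} encodes such a diagram in its groupoid model, an étale
groupoid with the same actions on spaces as the diagram.  Ko and
Meyer~\cite{KM} prove that this groupoid exists.  Their main theorem
says that it is locally compact if the diagram is locally compact and
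proper.  Their proof uses a Stone--Čech compactification, so it
neither describes the groupoid nor shows that it inherits second
countability.  They also observe that local compactness may fail for
non-proper diagrams.

For a single correspondence, Antunes~\cite{An} and Meyer~\cite{M2}
overcome this failure by requiring the action to be surjective only
over an open set on which the correspondence is proper.  They get a
locally compact groupoid whose \(\Cst\)-algebra is a relative
Cuntz--Pimsner algebra.  It is pointed out in~\cite{M2} that no such
theory is available for non-proper diagrams.  For proper diagrams over
Ore monoids, Albandik~\cite{Al} identifies the \(\Cst\)-algebra of the
groupoid model with the Cuntz--Pimsner algebra; see also
\cite{BY,MRY}.  This fails for some other shapes (see
\cite[Section~4.4]{M1}).

This article treats all locally compact diagrams~\(F\) over all small
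categories~\(\Cat\).  We construct one locally compact
groupoid~\(\M\), without any properness assumption.  For each family
of open sets \(R=(R_g)_{g\in\Cat}\), a restriction~\(\M_R\) of it is
the groupoid model of~\(F\) relative to~\(R\).  Our main result,
Theorem~\ref{the:main}, says that~\(\M_R\) is locally compact if~\(F\)
is proper on~\(R\), and that it is then second countable or ample if
the diagram is.  The theorem also gives a necessary and sufficient
condition for the object space of~\(\M_R\) to be proper over that of
the diagram.  The main theorem of~\cite{KM} is the case where
each~\(R_g\) is the whole object space, and the groupoid of~\cite{M2}
comes from \(\Cat=\N\).  Theorem~\ref{the:Cstar} computes
\(\Cst(\M_R)\) for every shape.  It is obtained from the relative
Cuntz--Pimsner algebra by forcing a certain diagonal subalgebra to be
commutative.

We then find out exactly when these two modifications are needed.
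Preorder the set~\(x\Cat\) of arrows with range~\(x\) by divisibility.
Theorem~\ref{the:shapes} makes three assertions.  The original
groupoid model is locally compact for all locally compact diagrams if
and only if each~\(x\Cat\) has a greatest element.  Its
\(\Cst\)-algebra is canonically the Cuntz--Pimsner algebra for all
proper diagrams if and only if each~\(x\Cat\) is directed.  The
relative version of this holds for all diagrams if and only if
each~\(x\Cat\) is totally preordered.  We also obtain groupoid models
for the Nica--Toeplitz algebras of all compactly aligned diagrams over
right LCM monoids; for topological higher-rank graphs, such groupoids
go back to Yeend~\cite{Ye}.

The method is to record, for a point in an action, all words in the
elements of the correspondences and their formal inverses that may be
applied to it.  We call the resulting sets of words trees.  They are
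modelled on the configurations that Ara, Exel and
Katsura~\cite{AEK,AE} use for \((m,n)\)-dynamical systems and
separated graphs.  The idea to divide out commutators comes from the
same articles.  Our topology on trees imitates that of Fell~\cite{Fe},
and our definition of a relative action extends the one in~\cite{M2}.

Section~\ref{sec:prep} fixes the notation.
Sections~\ref{sec:trees} and~\ref{sec:model} construct the universal
action and the groupoid model.  Section~\ref{sec:lc} deals with local
compactness and Section~\ref{sec:Cstar} with \(\Cst\)-algebras.
Section~\ref{sec:shapes} classifies the shapes and ends with two
examples.  The main results of \cite{Al,KM,M2} are not used in the
proofs.

\section{Preparations}
\label{sec:prep}

We fix a small category~\(\Cat\) and a locally compact
\(\Cat\)-shaped diagram \(F=(\Gr_x,\X_g,\mu_{g,h})\) as in
\cite[Section~2]{KM}.  Each~\(\Gr_x\) is an étale groupoid that is
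\emph{locally compact}, meaning that~\(\Gr_x^0\) is locally compact
and Hausdorff.  For \(g\colon x\leftarrow y\), the space~\(\X_g\)
carries commuting actions of~\(\Gr_x\) on the left and~\(\Gr_y\) on
the right, with anchor maps \(r\) and~\(s\).  The map~\(s\) is a local
homeomorphism, the right action is basic and hence free, and
\(Z_g\defeq\X_g/\Gr_y\) is Hausdorff.  Moreover, \(\X_{1_x}=\Gr_x\).
Let
\[
  B\defeq\bigsqcup_x\Gr_x^0\quad\subseteq\quad
  \Gr\defeq\bigsqcup_x\Gr_x\quad\subseteq\quad
  \X\defeq\bigsqcup_g\X_g.
\]
The space~\(\X\) need not be Hausdorff, and neither need its compact
subsets.  We use the following facts from \cite{AKM,M1}.
\begin{itemize}
\item The maps~\(\mu_{g,h}\) make~\(\X\) a topological category whose
  object space~\(B\) is open in~\(\X\).  We write its product
  as~\(\gamma\cdot\delta\).  It satisfies \(\X_g\cdot\X_h=\X_{gh}\).
\item The projection \(\Qu\colon\X_g\to Z_g\) is a local
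  homeomorphism, so that~\(Z_g\) is locally compact.  If
  \(\Qu(\gamma)=\Qu(\delta)\), then the unique
  \(\braket\gamma\delta\in\Gr\) with
  \(\gamma\cdot\braket\gamma\delta=\delta\) depends continuously on
  \((\gamma,\delta)\).
\item A \emph{slice} is an open subset of some~\(\X_g\) on which \(s\)
  and~\(\Qu\) are injective.  Slices are locally compact Hausdorff
  spaces and form a basis.  If \(U,V\) are slices, so is \(U\cdot V\),
  and so is \(\braket UV\) if both lie in the same~\(\X_g\).
\end{itemize}
Let \(r_*\colon Z_g\to B\) be induced by~\(r\).  Let
\(R=(R_g)_{g\in\Cat}\) be a family of open subsets
\(R_g\subseteq\Gr_{r(g)}^0\).  We call~\(F\) \emph{proper on~\(R\)} if
\(r_*^{-1}(L)\subseteq Z_g\) is compact for all~\(g\) and all compact
\(L\subseteq R_g\).  Every diagram is proper on the family of empty
sets.  It is \emph{proper} if it is proper on the \emph{full} family
\(R_g=\Gr_{r(g)}^0\).

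\begin{definition}[compare {\cite[Definition~3.1]{M2}}]
  \label{def:action}
  A \emph{Toeplitz action} of~\(F\) on a topological space~\(Y\)
  consists of a continuous map \(r\colon Y\to B\) and a continuous,
  open map \(\X\times_{s,r}Y\to Y\), \((\gamma,y)\mapsto\gamma\cdot y\),
  such that
  \begin{enumerate}[label=\textup{(A\arabic*)}]
  \item\label{A1} \(r(\gamma\cdot y)=r(\gamma)\), \(r(y)\cdot y=y\) and
    \(\gamma\cdot(\delta\cdot y)=(\gamma\cdot\delta)\cdot y\);
  \item\label{A2} if \(\gamma\cdot y=\gamma'\cdot y'\) with
    \(\gamma,\gamma'\in\X_g\), then \(\gamma'=\gamma\cdot\eta\) and
    \(y=\eta\cdot y'\) for some \(\eta\in\Gr\);
  \item\label{A3} \(K\cdot Y\) is closed for each compact subset~\(K\)
    of a slice.
  \end{enumerate}
  It is an \emph{\((F,R)\)-action} if
  \(r^{-1}(R_g)\subseteq\X_g\cdot Y\) for all~\(g\).  A continuous map
  \(\varphi\colon Y\to Y'\) is \emph{equivariant} if
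  \(r\circ\varphi=r\), \(\varphi(\gamma\cdot y)=\gamma\cdot\varphi(y)\)
  and \(\varphi^{-1}(\X_g\cdot Y')=\X_g\cdot Y\) for all
  \(\gamma,y,g\).  A \emph{groupoid model} for a class of Toeplitz
  actions is an étale groupoid together with bijections between its
  actions on~\(Y\) and the actions on~\(Y\) in the class, for all
  spaces~\(Y\), such that both have the same equivariant maps.
\end{definition}

Given~\ref{A1}, condition~\ref{A2} says that each map
\(y\mapsto\gamma\cdot y\) is injective and that
\[
  \pi_g\colon\X_g\cdot Y\to Z_g,\qquad\gamma\cdot y\mapsto\Qu(\gamma),
\]
is well defined.  We have \(\pi_g^{-1}(\Qu(A))=A\cdot Y\) for
\(A\subseteq\X_g\).  So~\(\pi_g\) is continuous.  Any compact
\(L\subseteq Z_g\) is a finite union of sets~\(\Qu(K)\) with~\(K\) as
in~\ref{A3}.  Hence~\ref{A3} says that \(\pi_g^{-1}(L)\) is closed
in~\(Y\) for all compact~\(L\).  This is automatic if
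\(\X_g\cdot Y\) is the closed set \(r^{-1}(\Gr_{r(g)}^0)\).  Therefore,
if~\(R\) is full, then \((F,R)\)-actions and their equivariant maps
are exactly the \(F\)-actions and equivariant maps of \cite{KM,M1}.

We write \(\gamma^*\cdot y\defeq y'\) if \(y=\gamma\cdot y'\).  For
\(\gamma\in\X_g\), this is defined if and only if \(y\in\X_g\cdot Y\)
and \(\pi_g(y)=\Qu(\gamma)\).  For a slice~\(U\), the action map is
injective on \(U\times_{s,r}Y\cong r^{-1}(s(U))\).  So it gives a
homeomorphism \(\vartheta(U)\colon r^{-1}(s(U))\to U\cdot Y\) between
open subsets of~\(Y\).  Let \(\vartheta(U^*)\) be its inverse.

\section{The universal action on the space of trees}
\label{sec:trees}

We are going to describe the terminal Toeplitz action.  Let
\(\X^*=\{\gamma^*:\gamma\in\X\}\) be a copy of~\(\X\) with
\(s(\gamma^*)\defeq r(\gamma)\) and \(r(\gamma^*)\defeq s(\gamma)\).  A
\emph{path} is a word \(w=e_n\cdots e_1\) with letters in
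\(\X\sqcup\X^*\) and \(s(e_{j+1})=r(e_j)\).  Let \(s(w)\defeq s(e_1)\)
and \(r(w)\defeq r(e_n)\).  There is also an empty
path~\(\varepsilon_b\) at each \(b\in B\).  Juxtaposition of paths
means concatenation.  Thus \(\gamma\delta\) has two letters, while
\(\gamma\cdot\delta\) has one.  The paths form a space
\(W=\bigsqcup_nW_n\) with \(W_0\cong B\) and
\(W_n\subseteq(\X\sqcup\X^*)^n\).  A \emph{move} \(u\move u'\) is a
pair of paths of one of the forms
\[
  \gamma\delta\move\gamma\cdot\delta,\qquad
  b\move\varepsilon_b,\qquad
  \gamma^*\gamma\move\varepsilon_{s(\gamma)},\qquad
  \gamma\gamma^*\move\varepsilon_{r(\gamma)}
\]
with \(\gamma,\delta\in\X\) and \(b\in B\).

\begin{definition}
  A \emph{tree} is a nonempty set~\(T\) of paths with a common source,
  which is called the \emph{root}~\(r(T)\), such that
  \begin{enumerate}[label=\textup{(T\arabic*)}]
  \item\label{T1} if \(vw\in T\), then \(w\in T\);
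  \item\label{T2} if \(w\in T\), \(\gamma\in\X\) and \(s(\gamma)=r(w)\),
    then \(\gamma^*\gamma w\in T\);
  \item\label{T3} if \(\gamma^*w,\delta^*w\in T\) with
    \(\gamma,\delta\in\X_g\), then \(\Qu(\gamma)=\Qu(\delta)\);
  \item\label{T4} if \(u\move u'\) is a move and \(uw\in T\), then
    \(vuw\in T\Leftrightarrow vu'w\in T\) for all paths~\(v\) with
    \(s(v)=r(u)\).
  \end{enumerate}
  Let~\(\Omega\) be the set of trees.  If \(w\in T\), then
  \(w\cdot T\defeq\{v:vw\in T\}\) is a tree with root~\(r(w)\).  A
  subset \(\Omega'\subseteq\Omega\) is \emph{invariant} if
  \(w\cdot T\in\Omega'\) whenever \(w\in T\in\Omega'\).
  Let~\(\Omega_R\) be the invariant set of those trees~\(T\) where,
  for all~\(g\) and all \(w\in T\) with \(r(w)\in R_g\), there is
  \(\gamma\in\X_g\) with \(\gamma^*w\in T\).
\end{definition}

In a Toeplitz action~\(Y\), we define \(w\cdot y\) by applying the
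letters of~\(w\) from right to left, if this is possible.  Here
\(\varepsilon_{r(y)}\cdot y\defeq y\).  If \(u\move u'\) and
\(u\cdot y\) is defined, then \(u'\cdot y\) is defined and equal to
it.  It follows that
\[
  \tau(y)\defeq\{w\in W: w\cdot y\text{ is defined}\}
\]
is a tree with root~\(r(y)\).  Clearly,
\(\tau(w\cdot y)=w\cdot\tau(y)\).

An \emph{open box} \(\bU=U_n\cdots U_1\) is the set of paths
\(e_n\cdots e_1\) with \(e_j\in U_j\), where each~\(U_j\) is a slice or
the copy of a slice in~\(\X^*\).  We also count~\(W_0\) as an open
box.  A \emph{compact box} \(\bK=K_n\cdots K_1\), \(n\ge1\), is defined
in the same way by compact subsets \(K_j\subseteq U_j\).  It is compact
because~\(B\) is Hausdorff.  Any neighbourhood of a nonempty
path~\(w\) contains an open box~\(\bU\) and a compact box~\(\bK\) with
\(w\in\bU\subseteq\bK\).  For \(A\subseteq W\), let \(\Omega[A]\) be the
set of trees that meet~\(A\).  We give~\(\Omega\) the coarsest topology
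in which \(\Omega[\bU]\) is open for all open boxes and \(\Omega[\bK]\)
is closed for all compact boxes.

\begin{lemma}
  \label{lem:box}
  An open box contains at most one path of a given tree.
\end{lemma}

\begin{proof}
  A tree has only one empty path.  By~\ref{T1} and induction, it
  remains to compare paths \(ew\) and~\(e'w\) in the tree with
  \(e,e'\in U\) or \(e,e'\in U^*\) for a slice~\(U\).  In the first
  case, \(s(e)=s(e')\) gives \(e=e'\).  In the second case, \ref{T3}
  does.
\end{proof}

\begin{theorem}
  \label{the:universal}
  The root map and the maps \(T\mapsto\gamma\cdot T\) form a Toeplitz
  action on~\(\Omega\).  For any Toeplitz action~\(Y\), the map~\(\tau\)
  is the unique equivariant map \(Y\to\Omega\).  The action on~\(Y\) is
  an \((F,R)\)-action if and only if \(\tau(Y)\subseteq\Omega_R\).
  Thus~\(\Omega_R\) is the terminal \((F,R)\)-action.
\end{theorem}

\begin{proof}
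  By \ref{T1} and~\ref{T2}, \(\gamma\in T\) if and only if
  \(s(\gamma)=r(T)\).  So \(r^{-1}(s(U))=\Omega[U]\) for each
  slice~\(U\), and~\(r\) is continuous.  Condition~\ref{T4} for the
  first two moves gives~\ref{A1}.  The other two moves show that
  \(T\mapsto\gamma\cdot T\) is a bijection from the trees that
  contain~\(\gamma\) onto those that contain~\(\gamma^*\), with inverse
  \(T\mapsto\gamma^*\cdot T\).  With~\ref{T3}, this implies~\ref{A2}.
  It also implies \(K\cdot\Omega=\Omega[K^*]\), which gives~\ref{A3}.

  Let~\(V\) be \(U\) or~\(U^*\) for a slice~\(U\).  Define
  \(\vartheta(V)\colon\Omega[V]\to\Omega\) by \(T\mapsto e\cdot T\) for
  the unique \(e\in T\cap V\).  The preimage of \(\Omega[\bU]\) is the
  open set \(\Omega[\bU V]\).  The preimage of \(\Omega[\bK]\) is
  \(\Omega[\bK V]\).  If \(V'\subseteq L\subseteq V\) with~\(V'\) open
  and~\(L\) compact, then Lemma~\ref{lem:box} gives
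  \[
    \Omega[\bK V]\cap\Omega[V']=\Omega[\bK L]\cap\Omega[V'].
  \]
  These open sets \(\Omega[V']\) cover \(\Omega[V]\).  So
  \(\Omega[\bK V]\) is closed in \(\Omega[V]\), and \(\vartheta(V)\) is
  continuous.  Hence \(\vartheta(U)\) is a homeomorphism between the
  open sets \(\Omega[U]\) and \(\Omega[U^*]\).  This shows that the
  action map is continuous and open.

  Let~\(Y\) be a Toeplitz action.  The set \(\tau^{-1}(\Omega[\bU])\) is
  open because it is the domain of the partial homeomorphism
  \(\vartheta(\bU)\defeq\vartheta(U_n)\circ\dotsb\circ\vartheta(U_1)\).
  We show that \(Y[\bK]\defeq\tau^{-1}(\Omega[\bK])\) is closed by
  induction on the length.  The sets \(Y[K]=r^{-1}(s(K))\) and
  \(Y[K^*]=K\cdot Y\) are closed.  If \(L\subseteq V\) is compact, then
  \(Y[\bK L]\) is the preimage of \(Y[\bK]\) under the restriction
  of~\(\vartheta(V)\) to the closed set~\(Y[L]\).  This completes the
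  induction.  So~\(\tau\) is continuous.  It is equivariant because
  \(\tau(\gamma\cdot y)=\gamma\cdot\tau(y)\) and because
  \(y\in\gamma\cdot Y\) if and only if \(\gamma^*\in\tau(y)\).

  An equivariant map~\(\varphi\) satisfies \(\pi_g\circ\varphi=\pi_g\),
  including the equality of domains.  So, for any letter~\(e\), the
  point \(e\cdot y\) is defined if and only if \(e\cdot\varphi(y)\) is,
  and then \(\varphi(e\cdot y)=e\cdot\varphi(y)\).  Hence
  \(\tau\circ\varphi=\tau\).  The map~\(\tau\) for the action
  on~\(\Omega\) is the identity.  This proves uniqueness.  The
  description of \((F,R)\)-actions restates the definition
  of~\(\Omega_R\).  Finally, the action on~\(\Omega\) restricts to a
  Toeplitz action on any invariant subset, with equivariant inclusion.
\end{proof}

\section{Construction of the groupoid model}
\label{sec:model}

The arrows of the groupoid model will be paths in trees up to moves.
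To control their topology, we need to know that moves survive small
perturbations.

\begin{lemma}
  \label{lem:moves}
  Let \(u\move u'\) be a move.  Let \(u_i\to u\) be a convergent net of
  paths, each of which belongs to some tree.  Then there are moves
  \(u_i\move u_i'\) for large~\(i\) with \(u_i'\to u'\).
\end{lemma}

\begin{proof}
  For the first move, use the continuity of the product.  For the
  second, use that~\(B\) is open in~\(\X\).  If \(u=\gamma^*\gamma\),
  then eventually \(u_i=\delta_i^*\gamma_i\) with \(\gamma_i,\delta_i\)
  in a fixed slice around~\(\gamma\).  Then
  \(\Qu(\delta_i)=\Qu(\gamma_i)\) by \ref{T2} and~\ref{T3}, so that
  \(\delta_i=\gamma_i\).  If \(u=\gamma\gamma^*\), then eventually
  \(u_i=\delta_i\gamma_i^*\) with \(\gamma_i,\delta_i\) in such a slice.
  Now \(s(\delta_i)=s(\gamma_i)\) gives \(\delta_i=\gamma_i\).
\end{proof}

Let \(\mathcal W\defeq\{(w,T)\in W\times\Omega:w\in T\}\).  For an open
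box~\(\bU\), let \(\mathcal W[\bU]\) be the open subset where
\(w\in\bU\).  The path in \(T\cap\bU\) depends continuously on
\(T\in\Omega[\bU]\) by the definition of the topology.  So
\(s(w,T)\defeq T\) maps \(\mathcal W[\bU]\) homeomorphically onto
\(\Omega[\bU]\), and \(r(w,T)\defeq w\cdot T\) is
\(\vartheta(\bU)\circ s\) there.  Concatenation makes~\(\mathcal W\) a
topological category over~\(\Omega\).  Let~\(\M\) be its quotient by
the equivalence relation generated by
\[
  (vuw,T)\sim(vu'w,T)\qquad\text{for moves }u\move u'
  \text{ and }vuw\in T.
\]
Write \([w,T]\) for the class of \((w,T)\) and \(\M[\bU]\) for the image
of \(\mathcal W[\bU]\).

\begin{theorem}
  \label{the:model}
  The quotient~\(\M\) is an étale groupoid with object
  space~\(\Omega\), and the sets \(\M[\bU]\) are slices that cover it.
  If \(\Omega'\subseteq\Omega\) is invariant, then \(\M|_{\Omega'}\) is
  a groupoid model for the Toeplitz actions with
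  \(\tau(Y)\subseteq\Omega'\).  In particular,
  \(\M_R\defeq\M|_{\Omega_R}\) is a groupoid model for
  \((F,R)\)-actions.
\end{theorem}

\begin{proof}
  The relation~\(\sim\) respects \(r\), \(s\) and concatenation.
  So~\(\M\) is a category.  The last two moves make each letter
  invertible.  So~\(\M\) is a groupoid, generated by the arrows
  \([\gamma,T]\) with \(\gamma\in\X\).

  Let \((w,T)\sim(w',T)\) with \(w\in\bU\) and \(w'\in\bU'\).  We claim
  that the paths in \(S\cap\bU\) and \(S\cap\bU'\) define the same
  arrow for all trees~\(S\) near~\(T\).  For a single move, this follows
  by applying Lemma~\ref{lem:moves} along any net \(S_i\to T\).  The
  general case follows because~\(\sim\) involves only finite chains of
  moves.  The claim shows that the quotient map \(\mathcal W\to\M\) is
  open.  So~\(\M[\bU]\) is open, and \(s\) and~\(r\) map it
  homeomorphically onto open sets.  Multiplication and inversion are
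  continuous because they lift locally to concatenation and reversal
  of paths.

  Given a Toeplitz action on~\(Y\), we use the anchor map~\(\tau\) and
  put \([w,\tau(y)]\cdot y\defeq w\cdot y\).  Moves do not change
  \(w\cdot y\), and \(\M[\bU]\) acts by~\(\vartheta(\bU)\).  So this is a
  continuous \(\M\)-action.

  Conversely, given an \(\M\)-action with anchor map
  \(\sigma\colon Y\to\Omega\), put \(r(y)\defeq r(\sigma(y))\) and
  \(\gamma\cdot y\defeq[\gamma,\sigma(y)]\cdot y\).  This map is
  continuous and open because the slices \(\M[U]\) act by partial
  homeomorphisms.  The first two moves give~\ref{A1}.  We have
  \(\sigma(\gamma\cdot y)=\gamma\cdot\sigma(y)\), and \([\gamma,T]\) maps
  \(\sigma^{-1}(T)\) bijectively onto \(\sigma^{-1}(\gamma\cdot T)\).
  Hence \(A\cdot Y=\sigma^{-1}(A\cdot\Omega)\) for all \(A\subseteq\X\),
  and \ref{A2} and~\ref{A3} pass from~\(\Omega\) to~\(Y\).  It also
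  follows that~\(\sigma\) is equivariant, so that \(\sigma=\tau\).  As
  the arrows \([\gamma,T]\) generate~\(\M\), the two constructions are
  inverse to each other.  In both settings, a continuous map is
  equivariant if and only if it preserves~\(\tau\) and commutes with all
  \(\gamma\in\X\).  Finally, an action of \(\M|_{\Omega'}\) is the same
  as an action of~\(\M\) whose anchor map has values in~\(\Omega'\).
\end{proof}

\begin{remark}
  If we delete~\ref{A3} and all compact boxes, then the proofs so far
  use no separation or compactness assumption.  So they also give an
  explicit form of the general existence theorem
  \cite[Theorem~3.2]{KM}.
\end{remark}

\section{Local compactness of relative groupoid models}
\label{sec:lc}

We first study the space of all trees.  Then we determine the compact
subsets of~\(\Omega_R\).

\begin{lemma}
  \label{lem:separate}
  Given two different trees, there is an open box of positive length
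  that meets exactly one of them.
\end{lemma}

\begin{proof}
  Call the trees \(T\) and~\(T'\).  If their roots differ and
  \(r(T)\in\Gr_x^0\), take the slice \(\Gr_x^0\setminus\{r(T')\}\).
  Otherwise, choose a shortest path that lies in only one of them, say
  in~\(T\).  By \ref{T1} and~\ref{T2}, it has the form \(\gamma^*v\)
  with \(v\in T\cap T'\) and \(\gamma\in\X_g\).  Then
  \(\pi_g(v\cdot T')\) is undefined or different from~\(\Qu(\gamma)\).
  So there is a slice \(U\ni\gamma\) with
  \(v\cdot T'\notin U\cdot\Omega\).  Let~\(\bU\) be an open box
  around~\(v\).  Then \(U^*\bU\) meets~\(T\), and it misses~\(T'\) by
  Lemma~\ref{lem:box}.
\end{proof}

\begin{proposition}
  \label{pro:Omega}
  The space~\(\Omega\) is Hausdorff and locally compact, and
  \(r\colon\Omega\to B\) is proper.  If~\(B\) is totally disconnected,
  so is~\(\Omega\).  If~\(\X\) is second countable, so are \(\Omega\)
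  and~\(\M\).
\end{proposition}

\begin{proof}
  Let \(w\in T\cap\bU\) and \(T'\cap\bU=\emptyset\) as in
  Lemma~\ref{lem:separate}.  Choose an open and a compact box with
  \(w\in\bU'\subseteq\bK\subseteq\bU\).  Then
  \begin{equation}
    \label{eq:separate}
    \Omega[\bU']\qquad\text{and}\qquad\Omega\setminus\Omega[\bK]
  \end{equation}
  are disjoint open neighbourhoods of \(T\) and~\(T'\).  If~\(B\) is
  totally disconnected, then the compact slices form a basis.  So we
  may take \(\bU'=\bK\), and clopen sets separate the points
  of~\(\Omega\).

  Let \(L\subseteq B\) be compact and let \((T_i)\) be a universal net
  in \(r^{-1}(L)\).  Its roots converge to some \(b\in L\).  Let~\(T\) be
  the set of all paths~\(w\) for which there are \(w_i\in T_i\), defined
  for large~\(i\), with \(w_i\to w\).  By Lemma~\ref{lem:box}, two such
  nets for the same~\(w\) agree eventually.  All paths in~\(T\) have
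  source~\(b\), and \(\varepsilon_b\in T\).  We check that~\(T\) is a
  tree.

  Condition~\ref{T1} is clear.  If \(w_i\to w\) and \(s(\gamma)=r(w)\),
  then there are \(\gamma_i\to\gamma\) with \(s(\gamma_i)=r(w_i)\)
  because~\(s\) is a local homeomorphism.  The paths
  \(\gamma_i^*\gamma_iw_i\in T_i\) prove~\ref{T2}.  Two paths
  \(\gamma^*w,\delta^*w\in T\) with \(\gamma,\delta\in\X_g\) are limits
  of paths \(\gamma_i^*w_i,\delta_i^*w_i\in T_i\) with the
  same~\(w_i\).  Then \(\Qu(\gamma_i)=\Qu(\delta_i)\) for large~\(i\),
  and~\ref{T3} follows because~\(Z_g\) is Hausdorff.  For~\ref{T4}, let
  \(u\move u'\) and let \(u_iw_i\in T_i\) converge to~\(uw\).
  Lemma~\ref{lem:moves} gives moves \(u_i\move u_i'\) such that
  \(u_i'w_i\in T_i\) converges to~\(u'w\).  Since approximating nets are
  unique, \(vuw\in T\) if and only if there are \(v_i\to v\) with
  \(v_iu_iw_i\in T_i\).  The same holds with \(u',u_i'\) in place of
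  \(u,u_i\).  These two conditions are equivalent by~\ref{T4}
  for~\(T_i\).

  Next we show that \(T_i\to T\).  If~\(T\) meets an open box, then so
  does~\(T_i\) for large~\(i\).  Let~\(\bK\) be a compact box.  The
  universal net lies eventually in \(\Omega[\bK]\) or eventually in its
  complement.  In the first case, the unique paths in \(T_i\cap\bK\)
  form a universal net in~\(\bK\).  It converges to a path in
  \(T\cap\bK\).  So if~\(T\) misses~\(\bK\), then so does~\(T_i\) for
  large~\(i\).  Thus \(T_i\to T\), and \(r^{-1}(L)\) is compact.
  Hence~\(r\) is proper and~\(\Omega\) is locally compact.

  Finally, let~\(\X\) be second countable.  Take a countable basis of
  slices.  Between any two of them, choose a compact set if there is
  one.  We may build the boxes in~\eqref{eq:separate} from these
  countably many sets.  The resulting sets~\eqref{eq:separate} and the
  \(r\)-preimages of a countable basis of~\(B\) generate a coarser,
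  second countable Hausdorff topology on~\(\Omega\).  It agrees with the
  given one on each compact set \(r^{-1}(L)\).  The preimages of the
  interiors of the sets~\(L\) are open in both topologies and
  cover~\(\Omega\).  So the topologies are equal.  Countably many slices
  \(\M[\bU]\cong\Omega[\bU]\) cover~\(\M\), so that~\(\M\) is second
  countable as well.
\end{proof}

For \(N\subseteq\Omega\), let
\(\bK\cdot N\defeq\{w\cdot T:T\in N,\ w\in T\cap\bK\}\).

\begin{proposition}
  \label{pro:compact}
  A subset \(N\subseteq\Omega_R\) is relatively compact in~\(\Omega_R\)
  if and only if \(r(N)\) is relatively compact in~\(B\) and
  \(\pi_g(\bK\cdot N)\) is relatively compact in~\(Z_g\) for all~\(g\)
  and all compact boxes~\(\bK\) with \(r(\bK)\subseteq R_g\).
  Thus~\(\M_R\) is locally compact if and only if each point
  of~\(\Omega_R\) has a neighbourhood with these properties.
\end{proposition}

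\begin{proof}
  If~\(N\) is compact, so is \(\bK\cdot N\), being a continuous image of
  \(N\cap\Omega[\bK]\).  It lies in the domain of~\(\pi_g\) if
  \(r(\bK)\subseteq R_g\).  So the conditions are necessary.

  Now assume them.  The closure~\(\overline N\) in~\(\Omega\) is compact
  by Proposition~\ref{pro:Omega}.  We must show that it lies
  in~\(\Omega_R\).  Let \(w\in T\in\overline N\) with \(r(w)\in R_g\).
  We may assume~\(w\) nonempty, replacing~\(\varepsilon_b\) by~\(b\) if
  necessary.  Choose boxes \(w\in\bU\subseteq\bK\) with
  \(r(\bK)\subseteq R_g\).  Let~\(L\) be the closure of
  \(\pi_g(\bK\cdot N)\).  Since \(\vartheta(\bU)\) is continuous
  near~\(T\), the tree \(w\cdot T\) lies in the closure of
  \(\bK\cdot N\).  By~\ref{A3}, this closure lies in
  \(\pi_g^{-1}(L)\subseteq\X_g\cdot\Omega\).  So \(T\in\Omega_R\).
\end{proof}

\begin{theorem}
  \label{the:main}
  Let~\(F\) be any locally compact diagram of groupoid correspondences
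  and let \(R_g\subseteq\Gr_{r(g)}^0\) be open subsets.  The groupoid
  model~\(\M_R\) for \((F,R)\)-actions has a Hausdorff object
  space~\(\Omega_R\), which is totally disconnected if~\(B\) is.
  If~\(\X\) is second countable, so is~\(\M_R\).  The map
  \(r\colon\Omega_R\to B\) is proper if and only if
  \begin{equation}
    \label{eq:criterion}
    \{\Qu(\gamma):\gamma\in\X_g,\ r(\gamma)\in L,\
    s(\gamma)\in r(\Omega_R)\}
  \end{equation}
  is relatively compact in~\(Z_g\) for all~\(g\) and all compact
  \(L\subseteq R_g\).  In this case, \(\M_R\) is locally compact.  The
  condition holds if~\(F\) is proper on~\(R\), and it is equivalent to
  this if \(r(\Omega_R)=B\).
\end{theorem}

\begin{proof}
  The first assertions follow from Theorem~\ref{the:model} and
  Proposition~\ref{pro:Omega}.  The set~\eqref{eq:criterion} is equal
  to \(\pi_g(\Omega_R\cap r^{-1}(L))\).  So it is compact if~\(r\) is
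  proper on~\(\Omega_R\).  Conversely, assume that these sets are
  relatively compact.  Let \(N=\Omega_R\cap r^{-1}(L')\) for a compact
  set \(L'\subseteq B\).  If \(r(\bK)\subseteq R_g\), then
  \(\pi_g(\bK\cdot N)\) lies in the set~\eqref{eq:criterion} for
  \(L=r(\bK)\).  So the closed subset~\(N\) of~\(\Omega_R\) is compact by
  Proposition~\ref{pro:compact}.  Hence~\(r\) is proper and~\(\Omega_R\)
  is locally compact.  The set~\eqref{eq:criterion} is contained in
  the closed set \(r_*^{-1}(L)\), with equality if \(r(\Omega_R)=B\).
  This gives the last assertion.
\end{proof}

\section{The \texorpdfstring{\(\Cst\)}{C*}-algebra of the groupoid model}
\label{sec:Cstar}

Our aim now is a presentation of \(\Cst(\M_R)\).  We recall some
constructions from \cite[Section~7]{AKM}.  A \emph{slice function} is
an element of \(\Cc(U)\) for a slice~\(U\), extended by zero.  The
slice functions on~\(\X_g\) span a vector space \(\Sec(\X_g)\).  The
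convolution and the inner product of \(\xi\in\Cc(U)\) and
\(\zeta\in\Cc(V)\) are the slice functions on \(U\cdot V\) and
\(\braket UV\) given by
\[
  (\xi*\zeta)(\gamma\cdot\delta)=\xi(\gamma)\zeta(\delta),\qquad
  \braket\xi\zeta(\braket\gamma\delta)
  =\overline{\xi(\gamma)}\zeta(\delta)
  \qquad(\gamma\in U,\ \delta\in V).
\]
The second formula requires \(U\) and~\(V\) to lie in the
same~\(\X_g\).  For a locally compact étale groupoid~\(\mathcal H\),
the completion of \(\Sec(\mathcal H)\) in its largest
\(\Cst\)-seminorm is \(\Cst(\mathcal H)\).  It contains
\(\Co(\mathcal H^0)\).  The spaces \(\Sec(\X_g)\) complete to
\(\Cst\)-correspondences \(\Cst(\X_g)\), which form a product system
over~\(\Cat\).

The \emph{Toeplitz algebra}~\(\Toep\) of this product system is the
universal \(\Cst\)-algebra generated by a linear map~\(t\) on
\(\bigoplus_g\Sec(\X_g)\) that preserves adjoints on each
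\(\Sec(\Gr_x)\) and satisfies
\[
  t(\xi)t(\zeta)=t(\xi*\zeta)\quad\text{for all }\xi,\zeta,\qquad
  t(\xi)^*t(\zeta)=t(\braket\xi\zeta)\quad
  \text{for }\xi,\zeta\in\Sec(\X_g).
\]
As usual, there are \(*\)-homomorphisms
\(\psi_g\colon\mathbb K(\Cst(\X_g))\to\Toep\) that map
\(|\xi\rangle\langle\zeta|\) to \(t(\xi)t(\zeta)^*\).  Bounded
continuous functions on~\(Z_g\) act faithfully on \(\Cst(\X_g)\) by
pointwise multiplication.  If \(\xi,\zeta\in\Cc(U)\) for the same
slice~\(U\), then \(|\xi\rangle\langle\zeta|\) multiplies by
\((\xi\bar\zeta)\circ\Qu|_U^{-1}\).  The functions
\(|\xi|^2\circ\Qu|_U^{-1}\) span \(\Cc(Z_g)\).  So \(\Co(Z_g)\) is a
nondegenerate subalgebra of \(\mathbb K(\Cst(\X_g))\), and
\(\psi_g(\Co(Z_g))\) is the closed span of the elements
\(t(\xi)t(\xi)^*\) for slice functions~\(\xi\) on~\(\X_g\).

If~\(F\) is proper on~\(R\), then its \emph{relative Cuntz--Pimsner
algebra}~\(\CP_{F,R}\) is the quotient of~\(\Toep\) by the ideal
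generated by
\[
  \Rel_R\defeq\{t(f)-\psi_g(f\circ r_*):g\in\Cat,\ f\in\Cc(R_g)\}.
\]
This imposes Cuntz--Pimsner covariance for \(\Cst(\X_g)\) on the ideal
in \(\Cst(\Gr_{r(g)})\) generated by \(\Co(R_g)\).

A \emph{monomial} is a nonempty product~\(m\) of factors \(t(\xi_j)\)
or \(t(\xi_j)^*\) with slice functions \(\xi_j\in\Cc(U_j)\); we regard
the factors and the slices as part of the data.  The slices \(U_j\)
or~\(U_j^*\) form an open box.  The \emph{diagonal}
\(\Diag\subseteq\Toep\) is the \(\Cst\)-subalgebra generated by
\(m^*m\) for all monomials~\(m\).  It contains \(t(\Cc(B))\) and
\(\psi_g(\Co(Z_g))\), and hence~\(\Rel_R\).  It need not be
commutative.

\begin{lemma}
  \label{lem:Phi}
  There is a surjective \(*\)-homomorphism \(\Diag\to\Co(\Omega)\),
  \(d\mapsto\hat d\), with the following property.  If~\(T\) meets the
  box of a monomial~\(m\) in a path with letters \(\gamma_j\)
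  or~\(\gamma_j^*\), then
  \begin{equation}
    \label{eq:hat}
    \widehat{m^*m}(T)=\prod_j|\xi_j(\gamma_j)|^2,
  \end{equation}
  and otherwise \(\widehat{m^*m}(T)=0\).  For each closed invariant
  \(\Omega'\subseteq\Omega\), there is a \(*\)-homomorphism
  \(\Phi\colon\Toep\to\Cst(\M|_{\Omega'})\) that maps \(t(\xi)\) for
  \(\xi\in\Cc(U)\) to the function \([\gamma,T]\mapsto\xi(\gamma)\) on
  \(\M[U]\cap\M|_{\Omega'}\).  It maps \(d\in\Diag\) to
  \(\hat d|_{\Omega'}\).
\end{lemma}

\begin{proof}
  The function \(\Phi(t(\xi))\) has compact support because
  \(r\colon\Omega'\to B\) is proper.  Its value at an arrow~\(a\) is the
  sum of \(\xi(\gamma)\) over all \(\gamma\in\X\) with
  \([\gamma,s(a)]=a\).  So it extends linearly in~\(\xi\).  The
  relations of~\(\Toep\) follow from
  \([\gamma,\delta\cdot T]\,[\delta,T]=[\gamma\cdot\delta,T]\) and
  from~\ref{A2}: for \(\gamma,\delta\in\X_g\), the product
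  \([\gamma,S]^{-1}[\delta,T]\) is defined if and only if
  \(\Qu(\gamma)=\Qu(\delta)\) and \(S=\braket\gamma\delta\cdot T\), and
  then it is \([\braket\gamma\delta,T]\).  So~\(\Phi\) exists.
  Convolving functions on slices shows that \(\Phi(m^*m)\) is the
  function~\eqref{eq:hat} on~\(\Omega'\).  The case \(\Omega'=\Omega\)
  defines~\(\hat d\).  The functions~\eqref{eq:hat} have no common zero
  and separate points by Lemma~\ref{lem:separate}.  So they generate
  \(\Co(\Omega)\).
\end{proof}

We shall use the following facts about normalisers
(\cite[Section~1]{Ku}, \cite[Section~4]{Re}).  Let \(D=\Co(Y)\) be a
commutative \(\Cst\)-subalgebra of~\(A\) that contains an approximate
unit for~\(A\).  If \(n\in A\) satisfies \(n^*Dn\cup nDn^*\subseteq D\),
then there is a unique homeomorphism~\(\alpha_n\) from
\(\{n^*n>0\}\subseteq Y\) onto \(\{nn^*>0\}\) with
\begin{equation}
  \label{eq:normaliser}
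  (n^*dn)(y)=d(\alpha_n(y))\,(n^*n)(y)\qquad\text{for all }d\in D.
\end{equation}
Outside the domain of~\(\alpha_n\), the left hand side vanishes.
Moreover, \(\alpha_{nn'}=\alpha_n\circ\alpha_{n'}\),
\(\alpha_{n^*}=\alpha_n^{-1}\), and~\(\alpha_d\) is an identity map for
\(d\in D\).

\begin{lemma}
  \label{lem:spectrum}
  Let~\(A\) be a quotient of~\(\Toep\) in which the image~\(D\)
  of~\(\Diag\) is commutative, say \(D=\Co(Y)\).  Then~\(Y\) carries a
  Toeplitz action such that the image of each \(d\in\Diag\) is
  \(\hat d\circ\tau\).
\end{lemma}

\begin{proof}
  We compute in~\(A\).  Let~\(n\) be a monomial and let~\(d\) be a
  product of elements~\(m^*m\).  Then~\(d\) is a positive monomial, and
  \(n^*d^{2k}n=(d^kn)^*(d^kn)\in D\) for \(k\ge1\).  Approximating the
  square root by polynomials gives \(n^*dn\in D\).  So all monomials
  normalise~\(D\).  Each slice function is fixed by left and right
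  convolution with suitable elements of \(\Cc(B)\).  So \(t(\Cc(B))\)
  contains an approximate unit for~\(A\), and there is a continuous map
  \(r\colon Y\to B\) with \(t(f)=f\circ r\).

  Let \(s(\gamma)=r(y)\).  Choose a slice function~\(\xi\) with
  \(\xi(\gamma)\ne0\).  Then \(t(\xi)^*t(\xi)\) has the value
  \(|\xi(\gamma)|^2\) at~\(y\), and we put
  \(\gamma\cdot y\defeq\alpha_{t(\xi)}(y)\).  For another
  choice~\(\xi'\), there are \(f,f'\in\Cc(B)\) that do not vanish
  at~\(s(\gamma)\) with \(\xi*f=\xi'*f'\).  So \(\gamma\cdot y\) is well
  defined.  On \(\{\xi\ne0\}\times_{s,r}Y\), the action map is the open
  embedding~\(\alpha_{t(\xi)}\).  Hence it is continuous and open, and
  \(y\mapsto\gamma\cdot y\) is injective.  The rules for~\(\alpha\) give
  associativity and the unit law.  Let \(\gamma\in\X_g\).
  Equation~\eqref{eq:normaliser} for \(n=t(\xi)\) and~\(d\) in
  \(t(\Cc(B))\) or \(\psi_g(\Co(Z_g))\) gives
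  \[
    r(\gamma\cdot y)=r(\gamma),\qquad
    \psi_g(f)(\gamma\cdot y)=f(\Qu(\gamma))
    \quad\text{for }f\in\Co(Z_g).
  \]
  So \ref{A1} and~\ref{A2} hold.  The function \(\psi_g(f)\) vanishes
  outside \(\X_g\cdot Y\) because \(t(\xi)t(\xi)^*\) vanishes outside
  the image of~\(\alpha_{t(\xi)}\).  Given a compact \(L\subseteq Z_g\),
  choose~\(f\) with \(f|_L=1\).  Then \(\pi_g^{-1}(L)\) is relatively
  closed in the closed set \(\{\psi_g(f)=1\}\subseteq\X_g\cdot Y\).
  This proves~\ref{A3}.

  Let~\(n\) be \(t(\xi)\) or \(t(\xi)^*\) with \(\xi\in\Cc(U)\).  If a
  letter \(e=\gamma\) or \(e=\gamma^*\), respectively, with
  \(\gamma\in U\) applies to~\(y\), then \((n^*n)(y)=|\xi(\gamma)|^2\),
  and \(\alpha_n(y)=e\cdot y\) unless this number is zero.  If no such
  letter applies, then \((n^*n)(y)=0\).  Now~\eqref{eq:normaliser} and
  induction on the length of~\(m\) show that \((m^*m)(y)\) is given
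  by~\eqref{eq:hat} with \(T=\tau(y)\).
\end{proof}

The next lemma allows us to glue linear maps on a groupoid that may
fail to be Hausdorff (compare \cite[Appendix~B]{BM}).

\begin{lemma}
  \label{lem:glue}
  Let \((V_i)\) be slices that cover a locally compact étale
  groupoid~\(\mathcal H\).  Let \(\Psi_i\colon\Co(V_i)\to A\) be linear
  maps such that \(\Psi_i=\Psi_j\) on \(\Co(V_i\cap V_j)\).  Then there
  is a unique linear map \(\Sec(\mathcal H)\to A\) that agrees
  with~\(\Psi_i\) on each \(\Cc(V_i)\).
\end{lemma}

\begin{proof}
  Partitions of unity show that the spaces \(\Cc(V_i)\) span
  \(\Sec(\mathcal H)\).  We prove by induction on~\(k\) that
  \(f_1+\dotsb+f_k=0\) with \(f_j\in\Co(V_j)\) implies
  \(\sum\Psi_j(f_j)=0\).  The function~\(f_k\) vanishes outside
  \(\bigcup_{j<k}V_j\cap V_k\).  A finite sum of closed ideals in
  \(\Co(V_k)\) is closed.  So \(f_k=\sum_{j<k}h_j\) with
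  \(h_j\in\Co(V_j\cap V_k)\).  Apply the induction hypothesis to the
  functions \(f_j+h_j\).
\end{proof}

\begin{theorem}
  \label{the:Cstar}
  Let \(\Rel\subseteq\Diag\) be any subset.  Let~\(A\) be the quotient
  of~\(\Toep\) by the ideal generated by~\(\Rel\) and all commutators of
  elements of~\(\Diag\).  The set
  \[
    \Omega(\Rel)\defeq\{T\in\Omega:\hat d(w\cdot T)=0
    \text{ for all }d\in\Rel,\ w\in T\}
  \]
  is closed and invariant, and~\(\Phi\) induces an isomorphism
  \(A\cong\Cst(\M|_{\Omega(\Rel)})\).  In particular, if~\(F\) is proper
  on~\(R\), then~\(\Phi\) induces a surjection
  \(\CP_{F,R}\to\Cst(\M_R)\), whose kernel is generated by the
  commutators in the image of~\(\Diag\).
\end{theorem}

\begin{proof}
  The complement of \(\Omega'\defeq\Omega(\Rel)\) is the
  \(\M\)-saturation of an open set.  So~\(\Omega'\) is closed and
  invariant.  Let \(\M'\defeq\M|_{\Omega'}\).  By Lemma~\ref{lem:Phi},
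  \(\Phi\) descends to~\(A\) and maps the image \(D=\Co(Y)\)
  of~\(\Diag\) onto \(\Co(\Omega')\).  By Lemma~\ref{lem:spectrum}, the
  functions~\(\hat d\) for \(d\in\Rel\) vanish on the invariant
  set~\(\tau(Y)\).  So \(\tau(Y)\subseteq\Omega'\).  Then the same lemma
  shows that any \(d\in\Diag\) with \(\hat d|_{\Omega'}=0\) vanishes
  in~\(A\).  Thus~\(\Phi\) identifies~\(D\) with \(\Co(\Omega')\).  We
  use this identification to build an inverse for~\(\Phi\).

  Say that a monomial \emph{represents} a path in its box if
  each~\(\xi_j\) is equal to~\(1\) near the corresponding~\(\gamma_j\).
  The unit in the unitisation of~\(A\) represents the empty paths.
  If~\(n\) represents \(w\in T\), then \((n^*n)(T)=1\) and
  \((n^*dn)(T)=d(w\cdot T)\) for \(d\in D\), as we see by
  applying~\(\Phi\).  For \(T\in\Omega'\), write \(a\sim_Tb\) if
  \((a-b)d=0\) for some \(d\in D\) with \(d(T)\ne0\).  Then this holds
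  for all~\(d\) supported close enough to~\(T\).  The
  relation~\(\sim_T\) is an equivalence relation and is preserved by
  left multiplication.  Furthermore,
  \begin{equation}
    \label{eq:right}
    a\sim_{w\cdot T}b\quad\Longrightarrow\quad an\sim_Tbn
    \qquad\text{if \(n\) represents }w\in T.
  \end{equation}
  Indeed, \((a-b)d=0\) implies \((a-b)n(n^*dn)=(a-b)d\,nn^*n=0\).

  We claim that \(m\sim_Tm'\) if \(m\) and~\(m'\) represent paths
  \(w,w'\in T\) with \([w,T]=[w',T]\).  First let \(w=w'\).  We may
  change one factor at a time, and so \eqref{eq:right} reduces us to a
  single letter \(\gamma\) or~\(\gamma^*\).  Let \(\xi=\xi'=1\) on a
  slice \(V\ni\gamma\).  Choose \(\zeta\in\Cc(V)\) with
  \(\zeta(\gamma)\ne0\) and let \(f\defeq\zeta\circ s|_V^{-1}\).  Then
  \(\xi*f=\zeta=\xi'*f\) and
  \(\braket\xi\zeta=f=\braket{\xi'}\zeta\).  So
  \[
    (t(\xi)-t(\xi'))\,t(f)=0,\qquad
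    (t(\xi)^*-t(\xi')^*)\,t(\zeta)t(\zeta)^*=0.
  \]
  Here \(t(f)(T)\neq0\) if \(\gamma\in T\), and
  \((t(\zeta)t(\zeta)^*)(T)\neq0\) if \(\gamma^*\in T\).  This settles
  the case \(w=w'\).  By this case and~\eqref{eq:right}, it remains to
  treat a move \(w\move w'\), with representatives of our choice.  If
  \(t(\xi)t(\zeta)\) represents~\(\gamma\delta\), then the same element
  \(t(\xi*\zeta)\) represents~\(\gamma\cdot\delta\).  The paths \(b\),
  \(\gamma^*\gamma\) and \(\gamma\gamma^*\) have representatives
  \(t(f)\) with \(f\in\Cc(B)\), \(t(\xi)^*t(\xi)\) and
  \(t(\xi)t(\xi)^*\).  These lie in~\(D\) and are~\(1\) near~\(T\), so
  they are equivalent to~\(1\).  The claim follows.

  For a monomial~\(m\), let~\(V_m\) be the set of \([w,T]\in\M'\)
  where~\(m\) represents~\(w\).  These sets are slices and
  cover~\(\M'\).  For \(f\in\Co(V_m)\), let
  \(d_f\defeq f\circ s|_{V_m}^{-1}\in D\) and \(\Psi_m(f)\defeq md_f\).
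  The claim and a partition of unity give \(\Psi_m=\Psi_{m'}\) on
  \(\Cc(V_m\cap V_{m'})\).  By continuity, this extends to
  \(\Co(V_m\cap V_{m'})\).  Lemma~\ref{lem:glue} yields a linear map
  \(\Psi\colon\Sec(\M')\to A\).  Since \(\Phi(m)\) lives on a slice and
  is~\(1\) on~\(V_m\), we have \(\Phi(\Psi(f))=f\).

  Let \(f\in\Cc(V_m)\) and \(h\in\Cc(V_n)\).  Then
  \(f*h\in\Cc(V_{mn})\) and \(f^*\in\Cc(V_{m^*})\).  Applying~\(\Phi\)
  shows that \(d_{f*h}=(n^*d_fn)d_h\) and \(d_{f^*}=md_f^*m^*\).  Since
  \(n^*nd_h=d_h\), \(m^*md_f^*=d_f^*\) and~\(nn^*\) commutes
  with~\(d_f\), we get
  \begin{align*}
    \Psi(f*h)&=mnn^*d_fnd_h=md_fnd_h=\Psi(f)\Psi(h),\\
    \Psi(f^*)&=m^*md_f^*m^*=\Psi(f)^*.
  \end{align*}
  So~\(\Psi\) extends to a \(*\)-homomorphism \(\Cst(\M')\to A\) with
  \(\Phi\circ\Psi=\mathrm{id}\).  If \(\xi\in\Cc(U)\) and
  \(\chi\in\Cc(U)\) is~\(1\) near the support of~\(\xi\), then
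  \(\Psi(\Phi(t(\xi)))=t(\chi)\,t(\xi\circ s|_U^{-1})=t(\xi)\).  Hence
  \(\Psi\circ\Phi=\mathrm{id}\) as well.

  Finally, \eqref{eq:hat} shows that \(\widehat{\psi_g(f)}\) for
  \(f\in\Co(Z_g)\) is \(f\circ\pi_g\), extended by zero.  So if
  \(d=t(f)-\psi_g(f\circ r_*)\in\Rel_R\), then~\(\hat d\) vanishes on
  \(\X_g\cdot\Omega\) and is \(f\circ r\) elsewhere.  Thus
  \(\Omega(\Rel_R)=\Omega_R\).
\end{proof}

\section{Dependence on the shape of the diagram}
\label{sec:shapes}

For arrows in~\(\Cat\), write \(g\le h\) if \(h=gk\) for some~\(k\).
This is a preorder on the set~\(x\Cat\) of arrows with range~\(x\).  We
begin with a criterion for the commutators in Theorem~\ref{the:Cstar}
to vanish.

\begin{lemma}
  \label{lem:commute}
  Let~\(A\) be a quotient of~\(\Toep\) and let \(D_g\subseteq A\) be the
  image of \(\psi_g(\Co(Z_g))\).  If \(g\le l\), then~\(D_g\) commutes
  with~\(D_l\) and \(D_gD_l\subseteq D_l\).  The image of~\(\Diag\)
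  in~\(A\) is commutative if, for all \(g,h\) with the same range,
  \begin{equation}
    \label{eq:aligned}
    D_gD_h\subseteq\overline{\operatorname{span}}\bigcup_{l\ge g,h}D_l.
  \end{equation}
\end{lemma}

\begin{proof}
  Write \(q(\xi)\defeq t(\xi)t(\xi)^*\).  The slices \(U\cdot V\) with
  \(U\subseteq\X_g\) and \(V\subseteq\X_k\) cover~\(\X_{gk}\), and each
  element of \(\Cc(U\cdot V)\) has the form \(\xi*\zeta\) with
  \(\xi\in\Cc(U)\), \(\zeta\in\Cc(V)\).  So the elements
  \(q(\xi*\zeta)\) span a dense subspace of~\(D_{gk}\).  If
  \(f\in\Co(Z_g)\) is real, then
  \(\psi_g(f)q(\xi*\zeta)=t(f\xi*\zeta)t(\xi*\zeta)^*\) is the image of
  a real function in \(\Cc(Z_{gk})\).  So it is a self-adjoint element
  of~\(D_{gk}\).  This proves the first assertion.  For slice functions
  \(\xi,\xi'\) on~\(\X_g\), we have
  \(t(\xi)q(\zeta)t(\xi)^*=q(\xi*\zeta)\) and
  \(t(\xi)^*q(\xi'*\zeta)t(\xi)=q(\braket\xi{\xi'}*\zeta)\).  Hence
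  \begin{equation}
    \label{eq:conjugate}
    t(\xi)D_kt(\xi)^*\subseteq D_{gk},\qquad
    t(\xi)^*D_{gk}t(\xi)\subseteq D_k.
  \end{equation}

  Now assume~\eqref{eq:aligned}.  It holds for all \(g,h\) because
  \(D_gD_h=0\) if the ranges differ.  Let \(a\in D_g\) and \(b\in D_h\)
  be positive.  Then~\(a\) commutes with~\(ab\), so that \(a^2b=aba\) is
  self-adjoint.  Thus~\(b\) commutes with~\(a^2\) and hence with~\(a\).
  So the closed span~\(D'\) of all~\(D_g\) is a commutative
  \(\Cst\)-algebra.  Since \(t(\xi)\in D_gt(\xi)\), we have
  \(t(\xi)^*D_ht(\xi)\subseteq t(\xi)^*D_gD_ht(\xi)\).  Then
  \eqref{eq:aligned} and~\eqref{eq:conjugate} give
  \(n^*D'n\subseteq D'\) for \(n=t(\xi)\) and \(n=t(\xi)^*\).  In both
  cases, \(n^*n\in D'\).  By induction, \(m^*m\in D'\) for all
  monomials~\(m\).
\end{proof}

Let~\(\Cat\) be a right LCM monoid, that is, it is left cancellative
and any \(g,h\) with a common upper bound have a least one~\(l\).  The
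product system \((\Cst(\X_g))\) is \emph{compactly aligned} if the
operator \(S\vee S'\defeq(S\otimes1)(S'\otimes1)\) on \(\Cst(\X_l)\) is
compact for all compact operators~\(S\) on \(\Cst(\X_g)\) and~\(S'\) on
\(\Cst(\X_h)\).  Its \emph{Nica--Toeplitz algebra} is the quotient
of~\(\Toep\) by the relations
\(\psi_g(S)\psi_h(S')=\psi_l(S\vee S')\), where the right hand side is
zero if~\(l\) does not exist (see \cite{Fo,KL}).

\begin{corollary}
  \label{cor:Nica}
  Let~\(F\) be a locally compact diagram over a right LCM monoid whose
  product system is compactly aligned.  Consider the Toeplitz actions
  where \(\X_g\cdot Y\cap\X_h\cdot Y\) is \(\X_l\cdot Y\) if \(g,h\) have
  the least upper bound~\(l\), and empty otherwise.  They have a locally
  compact groupoid model, and its \(\Cst\)-algebra is the
  Nica--Toeplitz algebra.
\end{corollary}

\begin{proof}
  Let \(f\in\Co(Z_g)\) and \(f'\in\Co(Z_h)\).  Then \(f\vee f'\)
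  multiplies by a bounded continuous function on~\(Z_l\).  It is
  compact, and \(\Co(Z_l)\) contains an approximate unit for the compact
  operators.  So \(f\vee f'\in\Co(Z_l)\).  Hence the elements
  \(d=\psi_g(f)\psi_h(f')-\psi_l(f\vee f')\) form a subset
  \(\Rel\subseteq\Diag\).  Multiplying by \(\psi_g(S)\) on the left and
  \(\psi_h(S')\) on the right gives the relation for the operators
  \(Sf\) and~\(f'S'\), and such operators are dense.  So the
  Nica--Toeplitz algebra is the quotient of~\(\Toep\) by the ideal
  generated by~\(\Rel\).  It satisfies~\eqref{eq:aligned}.  By
  Theorem~\ref{the:Cstar}, it is \(\Cst(\M|_{\Omega(\Rel)})\).  The
  function~\(\hat d\) is \((f\circ\pi_g)(f'\circ\pi_h)\) on
  \((\X_g\cdot\Omega\cap\X_h\cdot\Omega)\setminus\X_l\cdot\Omega\) and
  zero elsewhere; here \(\X_l\) is empty if~\(l\) does not exist.  So
  Theorem~\ref{the:model} identifies the actions of this groupoid.
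\end{proof}

\begin{theorem}
  \label{the:shapes}
  Let~\(\Cat\) be a small category, and let~\(F\) run through the
  locally compact \(\Cat\)-shaped diagrams.
  \begin{enumerate}
  \item\label{S1} The groupoid model for \(F\)-actions is locally
    compact for all~\(F\) if and only if each~\(x\Cat\) has a greatest
    element.
  \item\label{S2} The canonical map \(\CP_{F,R}\to\Cst(\M_R)\) is an
    isomorphism for all proper~\(F\) and the full family~\(R\) if and
    only if each~\(x\Cat\) is directed.
  \item\label{S3} It is an isomorphism for all~\(F\) and all~\(R\) on
    which~\(F\) is proper if and only if each~\(x\Cat\) is totally
    preordered.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We first prove that the conditions are sufficient.  In~\ref{S3}, the
  first assertion of Lemma~\ref{lem:commute}
  implies~\eqref{eq:aligned}, and Theorem~\ref{the:Cstar} applies.
  In~\ref{S2}, let~\(\xi\) be a slice function on~\(\X_g\) and let
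  \(r(k)=s(g)\).  Choose \(0\le f\in\Cc(\Gr_{s(g)}^0)\) with
  \(\xi*f=\xi\).  In~\(\CP_{F,R}\), the element
  \(t(f)=\psi_k(f\circ r_*)\) lies in~\(D_k\).  So
  \(t(\xi)t(\xi)^*=t(\xi)t(f)t(\xi)^*\in D_{gk}\)
  by~\eqref{eq:conjugate}.  Thus \(D_g\subseteq D_{gk}\).  Directedness
  now implies~\eqref{eq:aligned}.

  In~\ref{S1}, let~\(R\) be full.  Call
  \(N\subseteq\Omega_R\cap r^{-1}(\Gr_x^0)\) \emph{bounded} if for each
  \(h\in x\Cat\) there is a compact \(L_h\subseteq\X_h\) with
  \(N\subseteq L_h\cdot\Omega_R\).  A product of compact subsets of
  \(\X_h\) and~\(\X_l\) is compact.  Any compact subset of~\(\X_{hl}\)
  lies in such a product because products of slices are open and
  cover~\(\X_{hl}\).  So~\(L_h\) exists if~\(L_{hl}\) does.
  If~\(g_x\) is greatest in~\(x\Cat\), it follows that
  \(L\cdot\Omega_R\) is bounded for compact \(L\subseteq\X_{g_x}\).
  Hence each point has a bounded neighbourhood.

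  Let~\(N\) be bounded and let~\(K\) be a compact subset of a slice
  in~\(\X_g\).  We claim that \(K\cdot N\) and \(K^*\cdot N\) are
  bounded.  They are empty unless \(x=s(g)\) or \(x=r(g)\),
  respectively.  In the first case, any \(h\in r(g)\Cat\) satisfies
  \(h\le gk\) for some~\(k\), and
  \(K\cdot N\subseteq(K\cdot L_k)\cdot\Omega_R\).  In the second case,
  let \(k\in s(g)\Cat\) and choose compact sets \(L'\subseteq\X_g\),
  \(L''\subseteq\X_k\) with \(L_{gk}\subseteq L'\cdot L''\).  Then
  \(K^*\cdot N\subseteq(\braket K{L'}\cdot L'')\cdot\Omega_R\), and
  \(\braket K{L'}\) is compact because~\(Z_g\) is Hausdorff.  This proves
  the claim.  So \(\bK\cdot N\) is bounded for all compact boxes, and~\(N\)
  is relatively compact by Proposition~\ref{pro:compact}.

  For necessity, we use one family of discrete diagrams.  Fix an
  object~\(x\), a subset \(P\subseteq x\Cat\) and a set~\(\Sigma\).  Let
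  \(\nu(a)\defeq\{c\in P:c\le a\}\) for \(a\in x\Cat\).  Let~\(\Gr_y\) be
  the set of arrows \(a\colon x\leftarrow y\), viewed as a discrete
  groupoid with only identity arrows.  So \(B=x\Cat\).  Let~\(\X_k\) be
  the discrete set of triples \((a,k,u)\) with \(a\in\Gr_{r(k)}\) and
  \(u\in\Sigma^{\nu(ak)\setminus\nu(a)}\).  Put
  \[
    r(a,k,u)\defeq a,\quad s(a,k,u)\defeq ak,\quad
    (a,k,u)\cdot(ak,l,v)\defeq(a,kl,u\cup v).
  \]
  This product is associative and unital and gives bijections
  \(\X_k\times_{s,r}\X_l\cong\X_{kl}\).  So we get a locally compact
  diagram \(F(P,\Sigma)\), with \(Z_k=\X_k\).  It is proper if \(P\)
  and~\(\Sigma\) are finite.

  For~\ref{S3}, let \(g,h\in x\Cat\) be incomparable.  Take
  \(P=\emptyset\) and all~\(R_k\) empty.  Choose two lines
  \(\ell_g,\ell_h\subseteq\CC^2\) that are neither equal nor orthogonal.
  Let \(H_a\subseteq\CC^2\) be the intersection of the~\(\ell_c\) with
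  \(c\in\{g,h\}\) and \(c\le a\).  Let the characteristic function of
  \((a,k,\emptyset)\) act on \(\bigoplus_aH_a\) by the inclusion
  \(H_{ak}\to H_a\), and by zero on the other summands.  This represents
  \(\Toep=\CP_{F,R}\).  The range projections for \((1_x,g,\emptyset)\)
  and \((1_x,h,\emptyset)\) project onto \(\ell_g\) and~\(\ell_h\) in
  \(H_{1_x}=\CC^2\).  They do not commute.  So the canonical map is not
  injective.

  For~\ref{S2}, let \(g,h\in x\Cat\) have no common upper bound.  Take
  \(P=\{g,h\}\) and \(\Sigma=\{1,2\}\).  Then each~\(\nu(a)\) has at most
  one element, and \(\nu(1_x)=\emptyset\).  Let \(H_a=\CC^2\) if
  \(\nu(a)=\emptyset\) and \(H_a=\CC\) otherwise.  For \(c\in P\), choose
  an orthonormal basis \(e_1^c,e_2^c\) of~\(\CC^2\) with
  \(e_1^c\in\ell_c\).  Let \((a,k,u)\) act by the identity
  \(H_{ak}\to H_a\) if \(\nu(ak)=\nu(a)\), and by \(1\mapsto e^c_{u(c)}\)
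  if \(\nu(ak)\setminus\nu(a)=\{c\}\).  This is multiplicative.  For
  fixed \(a\) and~\(k\), the ranges of these isometries decompose~\(H_a\)
  orthogonally.  So we get a representation of~\(\CP_{F,R}\) for the
  full family~\(R\).  Again, the image of~\(\Diag\) contains the
  projections onto \(\ell_g\) and~\(\ell_h\).

  For~\ref{S1}, let~\(x\Cat\) have no greatest element.  Suppose first
  that it is directed.  Take \(P=x\Cat\) and \(\Sigma=\Z\).  Let
  \(Y_a\defeq\Z^{P\setminus\nu(a)}\).  As a basis of its topology, take
  the sets defined by prescribing all coordinates in
  \(\nu(c)\setminus\nu(a)\) for some \(c\ge a\).  The maps
  \((a,k,u)\cdot y\defeq u\cup y\) identify~\(Y_a\) with a topological
  disjoint union of copies of~\(Y_{ak}\).  So they define an
  \(F\)-action on \(\bigsqcup_aY_a\).  For each~\(c\), there is
  \(c'\not\le c\), and then~\(\pi_{c'}\) has infinite image on each basic
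  subset of~\(Y_{1_x}\) defined by~\(c\).  Thus no neighbourhood of
  \(0\in Y_{1_x}\) is mapped by~\(\tau\) into a compact subset
  of~\(\Omega_R\).  So~\(\tau(0)\) has no compact neighbourhood.

  Suppose now that \(g,h\in x\Cat\) have no common upper bound.  Take
  \(P=\{g,h\}\) and \(\Sigma=\Z\).  Give
  \(Y_a\defeq\Z^{P\setminus\nu(a)}\times\Z^\Z\) the product topology.
  Let \((a,k,u)\) act by the identity map if \(\nu(ak)=\nu(a)\), and
  otherwise by
  \begin{align*}
    (j,f)&\mapsto(i,j,f)&&\text{if }\nu(ak)=\{g\},\ u(g)=i,\\
    (i,f)&\mapsto(i,j+f(i),f)&&\text{if }\nu(ak)=\{h\},\ u(h)=j.
  \end{align*}
  Both formulas give homeomorphisms \(\Z\times Y_{ak}\cong Y_a\).  So
  this is an \(F\)-action.  Let \(\gamma_i\defeq(1_x,g,i)\).
  On~\(Y_{1_x}\), we compute
  \[
    \pi_h\bigl(\gamma_i\gamma_0^*\cdot(0,0,f)\bigr)
    =\pi_h(i,0,f)=(1_x,h,-f(i)).
  \]
  Any neighbourhood of \((0,0,0)\) leaves some coordinate~\(f(i)\)
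  unrestricted.  Proposition~\ref{pro:compact} for the compact boxes
  \(\{\gamma_i\gamma_0^*\}\) shows that \(\tau(0,0,0)\) has no compact
  neighbourhood in~\(\Omega_R\).
\end{proof}

\begin{example}
  Let \(\Cat=\N\), let the groupoid be a point, and let~\(\X_1\) be
  countably infinite.  The universal \(F\)-action is the space
  \(\X_1^\N\), which is not locally compact
  \cite[Example~6.6]{KM}.  It is an invariant subspace of the compact
  space~\(\Omega\).  Since~\(\N\) is totally ordered,
  \(\Cst(\M)\cong\Toep\) is the Cuntz algebra~\(\CP_\infty\), in
  agreement with~\cite{M2}.  For \(\Cat=\N^k\) with \(k\ge2\), the
  condition in Theorem~\ref{the:shapes}\,\ref{S2} holds, but those in
  \ref{S1} and~\ref{S3} fail.  Corollary~\ref{cor:Nica} covers all
  compactly aligned diagrams of this shape.
\end{example}

\begin{example}
  Let~\(\Cat\) have two objects and two parallel arrows \(g,h\) between
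  them.  Let both groupoids be points, and let \(\X_g\) and~\(\X_h\)
  have \(m\) and~\(n\) elements, with \(1\le m,n\le\aleph_0\).
  Let~\(R_g\) be full if~\(m\) is finite and empty otherwise, and
  similarly for~\(R_h\).  By Theorem~\ref{the:main}, \(\M_R\) is a
  second countable ample groupoid with compact object space.  For
  finite \(m\) and~\(n\), its actions are the \((m,n)\)-dynamical
  systems \cite[Section~4.4]{M1}, and Theorem~\ref{the:Cstar} recovers
  the description of its \(\Cst\)-algebra in~\cite{AEK}.  If \(m\)
  or~\(n\) is infinite, then the diagram is neither proper nor of Ore
  shape, and Theorem~\ref{the:Cstar} still presents \(\Cst(\M_R)\) by
  generators and relations.
\end{example}

\end{document}
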